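\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KG}{\mathrm{K}_G}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\End}{End}

\title{The index of $G$-transversally elliptic families:\\
a direct proof of naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

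\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of Baldare's theorem that the index map for families of
$G$-transversally elliptic operators commutes with Gysin maps. The known proof
derives it from the free action, multiplicativity and excision theorems. We
represent the two indices by bounded operators on a single Hilbert module and
check that the segment between them is a homotopy. No Kasparov product and no
unbounded cycle is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Index theory for operators which are elliptic only across the orbits of a compact
Lie group $G$ goes back to Atiyah and Singer \cite{Atiyah}. One of its basic tools
is the invariance of the index under equivariant embeddings, which moves an index
problem to a representation of $G$. Baldare \cite{Baldare} extended this
invariance to families, using an index class modelled on those of Julg \cite{Julg}
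and Kasparov \cite{Kasparov16}. Our aim is to give a short proof of his theorem.

\medskip

Let $M\to B$ be a fibration in closed manifolds over a compact space, with $G$
acting along the fibers. Let $T^V_GM$ be the space of vertical covectors which
vanish on the tangent spaces of the orbits. Quantizing symbols gives the index map
$$
\Ind^{M|B}:\KG(T^V_GM)\longrightarrow \KK_G(C^*G,C(B)).
$$
The following is the theorem stated in the introduction of \cite{Baldare}. It is
given there in $\KK(C^*G,C(B))$, that is, after forgetting the action of $G$.

\begin{thm}[\cite{Baldare}]\label{thm:main}
For every $G$-embedding $j:M\hookrightarrow M'$ of fibrations over $B$, with $M$
compact, the Gysin map $j_!$ fits into a commutative square
$$
\xymatrix{
\KG(T^V_GM)\ar[r]^{j_!}\ar[d]_{\Ind^{M|B}}&\KG(T^V_GM')\ar[d]^{\Ind^{M'|B}}\\
\KK_G(C^*G,C(B))\ar@{=}[r]&\KK_G(C^*G,C(B)).}
$$
\end{thm}

The proof in \cite[\S3.5]{Baldare} follows Atiyah's proof for $B$ a point
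(\cite[Lecture 4]{Atiyah}, see also \cite{Paradan}). One passes to the normal
bundle by excision, lifts to its frame bundle by the free action theorem, and
applies multiplicativity for the group $G\times O(n)$. The work lies in these
three theorems \cite[\S\S3.2--3.4]{Baldare}. Multiplicativity alone involves
regular operators, unbounded cycles, descent and the computation of a Kasparov
product. Baldare and Benameur \cite{BB} later extended the three theorems, and
Theorem \ref{thm:main}, to foliations.

\medskip

The proof below uses none of this. Given a symbol $a$ on $M$, we write down two
anticommuting bounded operators on $M'$: a lift $P$ of a quantization of $a$, and
the Bott operator $Q$ in the normal directions. Their sum $P+Q$ is not
pseudodifferential, but a direct sum decomposition shows that it has the index of
$a$. For a suitable pseudodifferential cut-off $A$, the operator
$$
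AP+(1-A)Q
$$
is pseudodifferential, and its symbol represents $j_![a]$. Its anticommutator with
$P+Q$ is non-negative modulo compact operators, so the segment between the two is
a homotopy.

\medskip

The ingredients are classical. Lifting an operator through local trivializations
comes from \cite[\S9]{AS1}, and for a single elliptic operator H\"ormander
\cite[Chapter XIX]{Hormander} works directly with a Bott operator along the normal
bundle. Weighted sums of two bounded operators are Kasparov's device
\cite{Kasparov81}, and the use of a positive anticommutator is due to Connes and
Skandalis \cite{CS,Skandalis}. Hilsum and Skandalis \cite[Appendix]{HS} represent
Kasparov products by pseudodifferential operators of order $0$, and
\cite[\S4]{Baldare} applies this to operators on the base. Lemma \ref{lem:partial}
is a norm-closed form of \cite[Theorem 18.1.35]{Hormander}; see also \cite{SS}.
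For quantization by freezing coefficients, see for instance \cite{Kasparov22}. Our
contribution is the choice of $P$, $Q$ and $A$ on $M'$ itself, which lets one
segment replace the three theorems above.

\medskip

Section 2 constructs the index map and states two lemmas. Section 3 proves Theorem
\ref{thm:main}. Like \cite{Baldare}, we need the classical fact that the Bott
operator on $\R^n$ has index $1$; the appendix recalls a proof. No result of
\cite{Baldare} is used.

\section{The index class}

\subsection{Some preliminary results}

Let $B$ be a compact Hausdorff space. A \emph{compact $G$-fibration} $X\to B$ is a
continuous family of closed manifolds, in the sense of \cite{AS4}, with an action
of $G$ along the fibers. \emph{Smooth} means smooth along the fibers, with all
derivatives continuous on $X$. Bundles are smooth and carry invariant metrics. We
denote by $T^VX$ the vertical cotangent bundle, and by $S^VX$ and $S^V_GX$ the
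sets of unit covectors in $T^VX$ and $T^V_GX$. Functions on $S^VX$ are also viewed
as homogeneous functions of degree $0$.

For a graded hermitian $G$-bundle $E$, let $\cE=\cE(X,E)$ be the Hilbert
$C(B)$-module of fiberwise $L^2$ half-densities with values in $E$. Let $\cL$ and
$\cK$ be its algebras of adjointable and compact operators, and let
$\pi:C^*G\to\cL$ be the integrated action of $G$. Let $\Psi=\Psi(X,E)$ be the norm
closure of the continuous families of classical pseudodifferential operators of
order $0$. We use the following standard facts \cite{AS1,AS4,LMN}. Families of
negative order are compact, and the principal symbol gives an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\cK\longrightarrow\Psi\stackrel{\sigma}{\longrightarrow}
C(S^VX,\End E)\longrightarrow0.
\end{equation}
The average $\Av T=\int_G gTg^{-1}dg$, a strong integral, preserves $\Psi$ and
commutes with $\sigma$.

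A \emph{chart} is an identification over $B$ of an open set of $X$ with an open
set of $B\times\R^d$, together with isometric trivializations of the bundles in
use. A \emph{multiplier} on $\R^l$ is a smooth function $m$, with values in
hermitian matrices, which agrees outside a compact set with a function $m^\infty$
homogeneous of degree $0$. In a chart, split the covariable as
$\zeta=(\zeta',\zeta'')\in\R^l\times\R^{d-l}$, and split $D=-i\partial$
accordingly. Let $\phi$ be a smooth selfadjoint endomorphism of $E$ with compact
support in the chart. Then $\phi\,m(D')\,\phi\in\cL$. If $l=d$, this operator lies
in $\Psi$ and has symbol $\phi\,m^\infty\phi$. In general it does so after a
cut-off.

\begin{lem}\label{lem:partial}
Let $T=\phi\,m(D')\,\phi$, and let $A\in\Psi$ satisfy $\sigma(A)\phi=0$ wherever
$\zeta'=0$. Then $AT\in\Psi$. Its symbol is
$\sigma(A)\,\phi\,m^\infty(\zeta')\,\phi$, read as $0$ where $\zeta'=0$.
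\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose a multiplier $h:\R^d\to[0,1]$ which vanishes on a
conic neighbourhood of $\{\zeta'=0\}$ and satisfies
$\|\sigma(A)\phi(1-h^\infty)\|\le\varepsilon$. Then $h(\zeta)m(\zeta')$ is a
multiplier on $\R^d$, so $T_\varepsilon=\phi\,(hm)(D)\,\phi\in\Psi$. With
$C=\|\phi\|\,\|m\|$, the operator $R=A(T-T_\varepsilon)$ satisfies
$$
RR^*\le C^2\,A\,\phi\,(1-h)^2(D)\,\phi\,A^*.
$$
The right side lies in $\Psi$ and its symbol has norm at most $C^2\varepsilon^2$.
By \eqref{eq:exact}, $R$ has norm at most $C\varepsilon$ in $\cL/\cK$. Since
$\Psi/\cK$ is closed in $\cL/\cK$, we get $AT\in\Psi$ and
$\sigma(AT)=\lim_{\varepsilon\to0}\sigma(AT_\varepsilon)$.
\end{proof}

\subsection{The index map}

Invariant operators commute with $\pi$. Hence
$$
\cJ=\{T\in\cL^G:\ T\pi(\varphi)\in\cK\text{ for all }\varphi\in C^*G\}
$$
is a closed two-sided ideal of $\cL^G$, and it contains $\cK^G$. Put
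$f_\varepsilon(t)=t/\max(|t|,\varepsilon)$.

\begin{defi}
An odd selfadjoint operator $T\in\cL^G$ is \emph{$G$-Fredholm} if it is invertible
in $\cL^G/\cJ$. In this case $1-f_\varepsilon(T)^2\in\cJ$ for small
$\varepsilon>0$, and the \emph{index class} of $T$ is
$$
[T]=[\cE,\pi,f_\varepsilon(T)]\in\KK_G(C^*G,C(B)).
$$
\end{defi}

By operator homotopy, $[T]$ does not depend on $\varepsilon$ and is constant along
norm-continuous paths of $G$-Fredholm operators. It is additive under direct sums.
It vanishes when $T$ is invertible, since the cycle is then degenerate. If
$T^2-1\in\cJ$, then $f_\varepsilon(T)-T\in\cJ$, so $[T]=[\cE,\pi,T]$ is the class
used in \cite{Baldare}.

Call $a\in C(S^VX,\End E)$ a \emph{transversally elliptic symbol} if it is
invariant, odd, selfadjoint, and invertible on $S^V_GX$. The unit ball of $T^V_GX$
deformation retracts equivariantly onto $X$. So by the difference construction
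\cite{Segal}, $\KG(T^V_GX)$ consists of the homotopy classes of such symbols,
modulo those which come from bundle automorphisms over $X$.

\begin{prop}\label{prop:index}
Let $P\in\Psi$ be invariant, odd and selfadjoint, with transversally elliptic
symbol. Then $P$ is $G$-Fredholm, and $\Ind^{X|B}[\sigma(P)]:=[P]$ is a well
defined homomorphism on $\KG(T^V_GX)$.
\end{prop}

\begin{proof}
The operators $T\in\Psi$ with $T\pi(C^*G)\subset\cK$ form a closed left ideal $I$
containing $\cK$. Let $R$ be a family of order $-1$ with symbol $|\xi|^{-1}$. Let
$\mathscr{L}_Y$ be the Lie derivative along $Y\in\mathfrak g$, and $Y_X$ the
corresponding vector field. For smooth $\varphi$ we have
$\mathscr{L}_Y\pi(\varphi)=\pi(\varphi')$, where $\varphi'$ is a derivative of
$\varphi$. So $R\mathscr{L}_Y\in I$, and the closed left ideal $\sigma(I)$
contains the scalar functions $\xi\mapsto\xi(Y_X)$. Their common zero set is
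$S^V_GX$. Hence $I$ contains every element of $\Psi$ whose symbol vanishes on
$S^V_GX$. This applies to $1-f_\varepsilon(P)^2$ for small $\varepsilon$, so $P$
is $G$-Fredholm.

By \eqref{eq:exact} and averaging, symbols and homotopies of symbols lift to such
operators and to paths of such operators. Two lifts of one symbol are joined by a
segment of lifts, and a bundle automorphism lifts to an invertible operator. Thus
$[P]$ depends only on $[\sigma(P)]$.
\end{proof}

\subsection{The Bott operator}

For $z\in\C^n$, let $\beta(z)=(z\wedge)+(z\wedge)^*$ act on $\Lambda\C^n$, graded
by parity. It is odd, selfadjoint and $\R$-linear in $z$, and $\beta(z)^2=|z|^2$.
Let $\nm{v}$ be a smooth positive radial function equal to $|v|$ for $|v|\ge1$.
Fix a smooth real radial function $\theta$ on $\R^n$, supported in $\{|v|<1\}$,
with $\theta(0)=1$. The Bott operator on $L^2(\R^n,\Lambda\C^n)$ is
$$
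Q_0=\beta(v/\nm{v})+\theta\,\beta(iD/\nm{D})\,\theta .
$$
It is bounded, odd, selfadjoint and $O(n)$-invariant. The next lemma is the
normalization of Atiyah and Singer \cite{AS1}; see Appendix \ref{app}.

\begin{lem}\label{lem:bott}
The operator $Q_0$ is Fredholm, and its kernel $W=W^+\oplus W^-$ satisfies
$[W^+]-[W^-]=1$ in $R(O(n))$.
\end{lem}

For $|v|\ge1$ we have $Q_0u=\beta(v/|v|)u$. So the elements of $W$ are supported
in the unit ball.

\section{The naturality theorem}

\subsection{The Gysin map}

We recall the definition of $j_!$ from \cite{Atiyah}. Identify the normal bundle
$N\to M$ of $j$ with an invariant tubular neighbourhood of $M$ in $M'$, and put
$\Lambda=\Lambda(N\otimes\C)$. Using an invariant connection, write the points of
$T^VN$ as $(x,v,\xi,\eta)$, with $\xi\in T^V_xM$ and $v,\eta\in N_x$. Here $\eta$
is the restriction of the covector to the fiber $N_x$. If $\eta=0$, the covector
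is the pull-back of $\xi$ by the equivariant projection $N\to M$. Hence
\begin{equation}\label{eq:transverse}
(x,v,\xi,0)\in T^V_GN\iff(x,\xi)\in T^V_GM .
\end{equation}

Let $a\in C(S^VM,\End E)$ be a transversally elliptic symbol. Pull the graded
tensor product $E\hot\Lambda$ back to $N$. We write $a$ and $\beta$ for $a\hot1$
and $1\hot\beta$; with this convention, $\beta$ anticommutes with all odd
endomorphisms of $E$. The endomorphism
$$
\tau=|\xi|\,a(x,\xi)+\beta(v+i\eta)
$$
has square $|\xi|^2a^2+|v|^2+|\eta|^2$. By \eqref{eq:transverse} it is invertible
on $T^V_GN\setminus M$. Its class in $\KG(T^V_GN)$ is the image of $[a]$ under the
Thom homomorphism, and $j_![a]$ is the extension of this class by zero to
$T^V_GM'$.

If $M'$ is not compact, the index of $j_![a]$ is by definition
$\Ind^{M''|B}(\kappa_*j_![a])$. Here $\kappa$ is an open $G$-embedding over $B$ of
$M'$, or of an invariant neighbourhood of $M$, into a compact $G$-fibration $M''$.
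The inclusion of $N$ in the sphere bundle of $N\oplus\R$ is always available.
Since $\kappa_*j_!=(\kappa j)_!$, the compact case of Theorem \ref{thm:main} gives
the general case, for every choice of $\kappa$. \emph{From now on $M'$ is
compact.}

\subsection{Two anticommuting operators}

We first extend the bundle to $M'$ in the usual way. Choose a $G$-bundle $L$ on
$M$ such that $(E\hot\Lambda)^+\oplus L$ is the product of $M$ with a
representation \cite{Segal}. Over $N$, put
$$
E'=(E\hot\Lambda)\oplus(L\oplus L),\qquad
c=\beta(v/\nm{v})\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
where the second copy of $L$ is odd. For $|v|\ge1$, the endomorphism $c$ is an
involution which identifies $E'^-$ with the product bundle $E'^+$. So $(E',c)$
extends to $M'$, with $c^2=1$ outside $\{|v|<1\}$. All operators below act on
$\cE(M',E')$. Compactly supported operators on $E\hot\Lambda$, including cut-off
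functions, are extended by zero on $L\oplus L$ and outside $N$.

Cover $M$ by finitely many charts, with smooth real cut-offs $\phi_k$ such that
$\sum\phi_k^2=1$. In the $k$-th chart, freeze $a$ at one point $x_k$ and
approximate $a(x_k,\cdot)$ by $m_k^\infty$, where $m_k$ is a multiplier whose
values are odd matrices. For small charts, $\sum\phi_k^2m_k^\infty$ is uniformly
close to $a$, and so is its average. Without changing $[a]$, we may therefore
assume that
\begin{equation}\label{eq:frozen}
a=\Av\sum_k\phi_k^2\,m_k^\infty .
\end{equation}

Each of these charts gives a chart $(x,v)$ of $N$. Let $\chi(v)$ be a smooth real
radial function, equal to $1$ for $|v|\le1$ and supported in $\{|v|<2\}$. Define
the odd selfadjoint operators
\begin{align*}
P&=\Av\sum_kP_k,\qquad P_k=\phi_k\chi\;m_k(D_x)\;\phi_k\chi,\\
Q&=c+\sum_k\phi_k\theta\;\beta(iD_v/\nm{D_v})\;\phi_k\theta .
\end{align*}

\begin{prop}\label{prop:sum}
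The operators $P$ and $Q$ are invariant and anticommute. Their sum $T=P+Q$ is
$G$-Fredholm, and $[T]=\Ind^{M|B}[a]$.
\end{prop}

\begin{proof}
Since $Q_0$ is $O(n)$-invariant, $Q$ acts on $E\hot\Lambda$ over $N$ as
$1\hot Q_0$, in every orthonormal trivialization of $N$. On $L\oplus L$ and
outside $N$ it is the involution $c$. In particular $Q$ is invariant.

The kernels of $Q_0$ in the fibers of $N$ form the graded $G$-bundle
$\underline W\to M$ associated with $W$. Let $\Pi$ be the fiberwise orthogonal
projection onto $E\hot\underline W$. It is invariant, supported in $\{|v|\le1\}$,
and has range $\cE(M,E\hot\underline W)$. Since $Q_0$ is Fredholm,
$$
Q\Pi=0,\qquad Q^2\ge\delta(1-\Pi)\quad\text{for some }\delta>0 .
$$

In its chart, $P_k=(\phi_km_k(D_x)\phi_k)\hot\chi^2$. As $\chi=1$ on the unit
ball, $\chi$ commutes with $Q_0$ and is the identity on $W$. Hence $P_k$
anticommutes with $Q$ and commutes with $\Pi$. By averaging, so does $P$.

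Thus $T$ splits along $\Pi$. On the range of $1-\Pi$ it is invertible, because
$T^2=P^2+Q^2\ge\delta$ there. On the range of $\Pi$ it is
$\Av\sum(\phi_km_k(D_x)\phi_k)\hot1_W$. This operator lies in
$\Psi(M,E\hot\underline W)$ and has symbol $a\hot1_{\underline W}$ by
\eqref{eq:frozen}. By Lemma \ref{lem:bott}, the class of this symbol is
$[a]\cdot([\underline W^+]-[\underline W^-])=[a]$. Proposition \ref{prop:index}
concludes the proof.
\end{proof}

\subsection{The pseudodifferential representative}

Let $H=\{\eta=0,\ |v|\le1\}\subset S^VN$. For $C>0$, the function
$$
\alpha=\max\big\{0,\ \min(1,2-|v|)-C|\eta|\big\}
$$
on $S^VN$ is continuous and invariant, with values in $[0,1]$. It equals $1$
exactly on $H$ and vanishes for $|v|\ge2$. Consider the unit covectors over the
support of $\phi_k\chi$ whose $dx$-component in the $k$-th chart is zero. They
form a compact set on which $\eta\ne0$. Fix $C$ so large that $\alpha$ vanishes on
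these finitely many sets.

Choose an invariant, even, selfadjoint $A\in\Psi(M',E')$ whose symbol is $\alpha$
on $E\hot\Lambda$, extended by zero. Let $F$ be the selfadjoint part of
$AP+(1-A)Q$.

\begin{prop}\label{prop:symbol}
The operator $A$ commutes with $P$ and $Q$ modulo $\cK$. The operator $F$ lies in
$\Psi(M',E')$, its symbol is transversally elliptic, and $[\sigma(F)]=j_![a]$.
\end{prop}

\begin{proof}
By the choice of $C$, Lemma \ref{lem:partial} applies to $AP_k$, with $D'=D_x$.
Hence $AP=\Av\sum AP_k\in\Psi$. Since $(1-\alpha)\theta=0$ wherever $\eta=0$, the
same lemma with $D'=D_v$ gives $(1-A)Q\in\Psi$. On $E\hot\Lambda$ the symbols are
$$
\sigma(AP)=\tilde a,\qquad
\sigma\big((1-A)Q\big)=(1-\alpha)\,
\beta\Big(\frac{v}{\nm{v}}+i\theta^2\frac{\eta}{|\eta|}\Big),
$$
where $\tilde a=\Av\sum\alpha\chi^2\phi_k^2m_k^\infty$, and $m_k^\infty$ is
evaluated on the $dx$-component in the $k$-th chart. So $\tilde a$ is an odd
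selfadjoint endomorphism of $E$. On $H$ the $dx$-component is $\xi$ in every
chart, so \eqref{eq:frozen} gives
\begin{equation}\label{eq:onH}
\tilde a=a(x,\xi)\quad\text{on }H .
\end{equation}
On $L\oplus L$, and outside $\{|v|<2\}$, the two symbols are $0$ and $c$. Both
symbols are thus selfadjoint. By \eqref{eq:exact}, $AP$ and $(1-A)Q$ equal their
adjoints modulo $\cK$. This is the first assertion.

On $E\hot\Lambda$, the symbol of $F$ has at each point the form
\begin{equation}\label{eq:form}
s=\tilde a+\beta(\lambda v+i\mu\eta),\quad\lambda,\mu\ge0,\qquad\text{so}\quad
s^2=\tilde a^2+\lambda^2|v|^2+\mu^2|\eta|^2 .
\end{equation}
Off $H$ we have $\alpha<1$, and either $v\ne0$, or $\theta(v)=1$ and $\eta\neq0$.
So $s$ is invertible off $H$. On $H\cap S^V_GN$ it is invertible by \eqref{eq:onH}
and \eqref{eq:transverse}. Hence $\sigma(F)$ is transversally elliptic.

Let $Z\subset T^V_GN$ be the set of covectors of length at most $1$ over
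$\{|v|\le2\}$. Let $\partial Z$ be the subset where the length is $1$ or $|v|=2$.
Extend $s$ to $\partial Z$ by $s=\beta(v/|v|)$ for $|v|=2$. Outside $\{|v|<2\}$
and on $L\oplus L$, the symbol $\sigma(F)$ is the bundle automorphism $c$.
Therefore $[\sigma(F)]$ is the extension by zero of
$$
[s]\in\KG(Z,\partial Z)=\KG(Z\setminus\partial Z).
$$
Likewise $j_![a]$ is the extension by zero of $[\tau]\in\KG(Z,\partial Z)$.

For $0<t\le1$, the endomorphism $(1-t)s+t\tau$ is again an odd selfadjoint
endomorphism of $E$ plus $\beta(\lambda v+i\mu\eta)$, now with $\lambda,\mu\ge t$.
As in \eqref{eq:form}, it is invertible unless $v=\eta=0$. The points of
$\partial Z$ with $v=\eta=0$ lie in $H$. There it is a positive multiple of
$a(x,\xi)$, which is invertible by \eqref{eq:transverse}. Hence $[s]=[\tau]$.
\end{proof}

\subsection{The homotopy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:index}, \ref{prop:sum} and \ref{prop:symbol}, the
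operators $F$ and $T$ are $G$-Fredholm on $\cE(M',E')$, and
$$
[F]=\Ind^{M'|B}(j_![a]),\qquad[T]=\Ind^{M|B}[a].
$$
We compute in $\cL^G/\cJ$. There $0\le A\le1$, the element $A$ commutes with the
anticommuting elements $P$ and $Q$, and $F=AP+(1-A)Q$. Therefore
$$
FT+TF=2PAP+2Q(1-A)Q\ge0 .
$$
For $0\le t\le1$ it follows that
$$
\big((1-t)F+tT\big)^2\ge(1-t)^2F^2+t^2T^2 ,
$$
and the right side is invertible. So the segment from $F$ to $T$ consists of
$G$-Fredholm operators, and $[F]=[T]$.
\end{proof}

\appendix
\section{The index of the Bott operator}\label{app}

We recall the harmonic oscillator argument for Lemma \ref{lem:bott}; compare
\cite[\S19.2]{Hormander}. Write $z=v+i\eta$, and let $r^w$ be the Weyl
quantization of a matrix symbol $r(v,\eta)$ on $\R^{2n}$. We use two textbook
facts.

\begin{enumerate}
\item Consider the symbols satisfying
$|\partial_v^p\partial_\eta^qr|\le C_{pq}\nm{v}^{-|p|}\nm{\eta}^{-|q|}$. For
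these, $r^w$ is bounded on $L^2$, it is compact if $r$ tends to $0$ at infinity,
and $r\mapsto r^w$ is multiplicative modulo compact operators
\cite[Theorems 18.5.4, 18.6.3, 18.6.6]{Hormander}. So $r^w$ is Fredholm if $r$ has
a bounded inverse outside a compact set.
\item Let $r$ be smooth, and homogeneous of degree $d$ and invertible for large
$|z|$. Then $r^w$ is Fredholm from the Shubin--Sobolev space of any order $l$ to
that of order $l-d$. Its kernel and cokernel are the kernels of $r^w$ and
$(r^*)^w$ on the Schwartz space. Leading symbols multiply under composition, and
lower order terms are compact \cite[\S\S23--25]{Shubin}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:bott}]
Indices are taken in $R(O(n))$, and the index of an odd operator is that of its
part from even to odd forms. The operator $\mathcal D=\beta(z)^w$ satisfies
$$
\mathcal D^2=\sum_{k=1}^n(v_k+\partial_k)^*(v_k+\partial_k)+2\deg ,
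$$
where $\deg$ is the degree of forms. Its kernel is therefore spanned by the
invariant $0$-form $e^{-|v|^2/2}$. By fact 2, $\mathcal D$ has index $1$ and the
symmetric scalar operator $(\nm{z}^{-1})^w$ has index $0$. Composing them, we find
that $\beta(z/\nm{z})^w$ has index $1$ on $L^2$. Now put
$$
z_t=(1-t)\Big(\frac{v}{\nm{v}}+i\theta(v)^2\frac{\eta}{\nm{\eta}}\Big)
+t\,\frac{z}{\nm{z}},\qquad0\le t\le1 .
$$
The real inner product of $z_0$ and $z_1$ is non-negative, and $|z_0|$ and $|z_1|$
are bounded away from $0$ outside a compact set. So the same bound holds for
$|z_t|$, with a smaller constant. By fact 1, $\beta(z_t)^w$ is a segment of
invariant Fredholm operators, and $\beta(z_0)^w-Q_0$ is compact. Hence $Q_0$ is
Fredholm of index $1$.
\end{proof}

\end{document}
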